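\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\def\bA{\mathbf{A}}
\def\fB{\mathfrak{B}}
\def\G{\mathcal{G}}
\def\C{\mathcal{C}}
\def\id{\mathrm{id}}
\def\fail{\mathsf{fail}}
\def\tok{\mathrm{tok}}
\def\rdy{\mathrm{rdy}}
\def\md{\mathrm{mid}}
\def\nw{\mathrm{new}}
\DeclareMathOperator{\NSP}{NSP}
\DeclareMathOperator{\dist}{dist}

\title[Intermediate Network Satisfaction Problems]{Relation Algebras, Ladner's Theorem, and Intermediate Network Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, unless $\mathrm P=\mathrm{NP}$, there is a finite relation algebra whose network satisfaction problem is neither in P nor NP-hard. In fact, we construct infinitely many finite integral relation algebras with universal square representations whose network satisfaction problems lie in coNP and are pairwise incomparable under polynomial-time Turing reductions. Thus the dichotomy known for algebras with at most four atoms fails in general, and Hirsch's Really Big Complexity Problem cannot be answered by a P versus NP-hard dichotomy.
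\end{abstract}

\maketitle

\section{Introduction}
In 1996, Hirsch~\cite{Hir96} asked for a classification of the complexity of the network satisfaction problem $\NSP(\bA)$ for all finite relation algebras $\bA$, and called this the \emph{Really Big Complexity Problem}.\footnote{See Section~\ref{sec:ra} for the definitions.} Several classes of algebras have since been classified, and in each of them every problem is in P or NP-hard. Cristani and Hirsch~\cite{CH04} proved this for at most three atoms. Bodirsky, Jahn, Kn\"auer, Kone\v{c}n\'y, and Winkler~\cite{BJKKW} proved it for four atoms, and the last open case of containment in NP was settled by Bodirsky, Guzm\'an-Pro, Jahn, Kone\v{c}n\'y, and Winkler~\cite{BGJKW}. The dichotomy also holds for symmetric algebras with a flexible atom~\cite{BK22}, and a recent preprint~\cite{Sym26} extends it to symmetric algebras with a normal representation.

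In general, $\NSP(\bA)$ can be undecidable~\cite{Hir99}, and it is undecidable whether it is in P~\cite{BK23}. Both results leave open the possibility that every network satisfaction problem is in P or NP-hard. We show that this is not the case.

\begin{theorem}\label{thm:main}
If $\mathrm P\neq\mathrm{NP}$, then there is a finite relation algebra $\bA$ such that $\NSP(\bA)$ is in $\mathrm{coNP}$, is not in $\mathrm P$, and is neither $\mathrm{NP}$-hard nor $\mathrm{coNP}$-hard, even under polynomial-time Turing reductions.
\end{theorem}

Moreover, no finite list of complexities suffices, even inside coNP.

\begin{theorem}\label{thm:antichain}
If $\mathrm P\neq\mathrm{NP}$, then there are finite integral relation algebras $\bA_0,\bA_1,\dots$ with universal square representations whose network satisfaction problems are in $\mathrm{coNP}$ and pairwise incomparable under polynomial-time Turing reductions.
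\end{theorem}

Both theorems follow from an unconditional result, which says that one can prescribe the input sizes at which a network satisfaction problem is hard. Call $S\subseteq\mathbb N$ \emph{easy} if some deterministic Turing machine decides it, on unary input, in polynomial time and linear space.

\begin{theorem}\label{thm:sizes}
For every easy set $S$ there are a finite integral relation algebra $\bA_S$ with a universal square representation and a constant $c$ such that the following hold.
\begin{enumerate}
\item $\NSP(\bA_S)$ is in $\mathrm{coNP}$.
\item Given $k\in S$ in unary and a 3-CNF formula with at most $k$ clauses, one can compute in polynomial time an $\bA_S$-network which is satisfiable if and only if the formula is not.
\item There is an algorithm which, given $b\in\mathbb N$ and an $\bA_S$-network with $N$ variables, runs in time $(N+2)^{(b+2)^c}$, and decides satisfiability correctly whenever $S$ has no element $k$ with $b<k\le N$.
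\end{enumerate}
\end{theorem}

The closest earlier result is due to Bodirsky and Grohe~\cite{BG08}, who obtained coNP-intermediate constraint satisfaction problems with $\omega$-categorical templates by forbidding a suitable infinite set of tournaments. A finite relation algebra can only forbid triangles. Moreover, every triangle which is not forbidden must occur over every suitable pair, and the input may use arbitrary unions of atoms, including all auxiliary ones.

We deal with unions by ordering the atoms so that a largest choice is always best, as for the max-closed constraints of Jeavons and Cooper~\cite{JC95}. What remains is a question about the points which a representation is forced to contain. We formulate it in Section~\ref{sec:gates} in terms of \emph{circuits}. In Section~\ref{sec:system} we design circuits which can only be hard if they contain long paths of a certain kind. The forced points run a three-head automaton on these paths, and produce an easily detected contradiction unless the paths spell a computation accepting some $k\in S$. Sections~\ref{sec:ra} and~\ref{sec:algebra} turn circuits into relation algebras. The final diagonalization is in the style of Ladner~\cite{Lad75} and Sch\"oning~\cite{Sch82}; see~\cite{CTW08} for a similar use of gaps in a parameter.

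\section{Gates and circuits}\label{sec:gates}
We write $[n]=\{1,\dots,n\}$. In the following definitions, a smaller level stands for stronger information, and the level $q$ stands for no information.

\begin{definition}
A \emph{gate system} consists of positive integers $d$ and $f$, \emph{levels} $0,\dots,q$, a level $\omega<q$, a monotone map $\beta$ on the levels with $\beta(p)\le p$ and $\beta(q)=q$, and a finite set of \emph{gates}. The \emph{tests} are the symbols $V(p)$ for $p\le\omega$ and $H(\delta,p)$ for $\delta\in[d]$ and $p<q$. Every gate has a \emph{phase} in $[f]$ and a finite set of \emph{rules}. A rule has a set of tests as premises, and its conclusion is a level less than $q$ or the symbol $\fail$. We require the following.
\begin{itemize}
\item[(St)] If a rule of a gate concludes the level $p$, then every rule of this gate with a premise $V(p')$, where $p'\ge\beta(p)$, concludes a level which is at least $p$.
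\end{itemize}
\end{definition}

\begin{definition}
A \emph{circuit} $\C$ consists of a finite non-empty set $W$ of \emph{columns}, a symmetric function $\dist\colon W^2\to\{0,\dots,d+1\}$ which vanishes exactly on the diagonal, and a finite set of \emph{types}. No triangle inequality is assumed. A type $t$ has a phase, and assigns to every column $w$ a set $t(w)$ of gates of this phase. It \emph{sees} $w$ if $t(w)\ne\emptyset$. Every type must see some column.

A \emph{node} is a finite word over the types. The nodes form a tree: the empty word $\varepsilon$ is the \emph{root}, and $rt$ is a child of $r$. A \emph{vector} $x$ assigns a level to every column. The \emph{run} of $x$ is the least set of triples $(r,w,p)$, called \emph{facts}, which contains all $(\varepsilon,w,x(w))$ and is closed in the following sense.
\begin{itemize}
\item $V(p)$ \emph{holds} at $(r,w)$ if there is a fact $(r',w,p')$ with $p'\le p$, where $r'$ is the parent or a child of $r$.
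\item $H(\delta,p)$ \emph{holds} at $(r,w)$ if there is a fact $(r,w',p')$ with $p'\le p$ and $\dist(w,w')\le\delta$.
\item If $r$ ends in $t$, then a rule of a gate in $t(w)$ \emph{applies} at $(r,w)$ if its premises hold there. If it concludes a level $p$, then $(r,w,p)$ is a fact.
\end{itemize}
\end{definition}

Note that no rule applies at the root.

\begin{definition}
A vector $x$ is \emph{safe} if $|t(w)|\le1$ for all $t$ and $w$, and no rule with conclusion $\fail$ applies in the run of $x$. The \emph{echo} of $x$ at $w$ is the set of tests $V(p)$ which hold at $(\varepsilon,w)$.

Let $x_{w,p}$ be the vector with value $p$ at $w$ and $q$ elsewhere. The circuit $\C$ is \emph{quiet} if, for all $w$ and all $p\le q$, the vector $x_{w,p}$ is safe and its echo at $w$ contains no $V(p')$ with $p'<\beta(p)$. The pair $(\C,x)$ is \emph{good} if $\C$ is quiet and $x$ is safe.
\end{definition}

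\section{The gate system of an easy set}\label{sec:system}
Fix an easy set $S$. We first encode $S$ by a three-head automaton without states. The idea of detecting errors in computation histories is classical; see~\cite{Har67}.

A \emph{maze} consists of three disjoint finite loopless digraphs, called \emph{branches}, and a set of \emph{open triples}, each containing one vertex from every branch. The vertices are called \emph{letters}. Branch $i$ has a \emph{start letter} $o_i$ and an \emph{end letter} $e_i\neq o_i$. A \emph{word} of branch $i$ is a sequence $z_1\dots z_L$ such that $o_iz_1\dots z_L$ is a directed walk and $z_L=e_i$. Three words, one from each branch, are \emph{traversable} if three heads can move from their first to their last positions so that in every step each head advances by $0$ or $1$, and the letters under the heads always form an open triple.

\begin{lemma}\label{lem:maze}
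There are a maze and a constant $c$ with the following properties.
\begin{enumerate}
\item[(M1)] All words of a branch have length at least $3$ and begin with the same two \emph{opening letters}, which occur at no other position. The triple of first letters and the triple of second letters are open, and no other open triple contains an opening letter.
\item[(M2)] If three words are not traversable, then there is $k\in S$ such that the first word has length at least $k$ and the total length is at most $(k+2)^c$.
\item[(M3)] Given $k\in S$ in unary, one can compute in polynomial time three words which are not traversable, the first of length at least $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By tape compression, there is a deterministic one-tape machine which, started on $4k+5$ blank cells with marked ends, stays within these cells, runs in polynomial time, and accepts if and only if $k\in S$. Write its configurations as words of length $n=4k+6$ beginning with a separator. Their concatenation $h_1h_2\dots$ satisfies $h_{j+n}=F(h_{j-1},h_j,h_{j+1})$ for a fixed function $F$.

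Take any sequence of symbols $h_0\dots h_{L+1}$ and any $n=4k+6<L$ such that $h_1\dots h_n$ is an initial configuration and $h_L$ is the first of $h_1,\dots,h_L$ to contain the accepting state. The associated \emph{body} is the word of length $L$ whose $j$-th letter records $(h_{j-1},h_j,h_{j+1})$, the residue of $j$ modulo $4$, and which of $j=1$, $1<j\le n$, $j=n+1$, $j>n+1$ holds. Being a body is a condition on the first letter, the last letter, and pairs of consecutive letters. No body is a proper prefix of another. A body is \emph{correct} if $h_{j+n}=F(h_{j-1},h_j,h_{j+1})$ for $1\le j\le L-n$. A correct body with parameter $k$ exists if and only if $k\in S$, and its length is then polynomial in $k$.

The words of the first two branches consist of two opening letters, a body, and the end letter. The only word of the third branch consists of two opening letters followed by $\mathsf{wait},\mathsf{go},\mathsf{run},\mathsf{err},\mathsf{free}$. Apart from the two triples in (M1), the following triples are open, where $a$ and $b$ are not opening letters:
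\begin{itemize}
\item $(a,b,\mathsf{wait})$ and $(a,b,\mathsf{free})$, always;
\item $(a,b,\mathsf{go})$, if $a$ records $j=1$, and $b$ records $j=1$ or $j=n+1$;
\item $(a,b,\mathsf{run})$, if $a$ and $b$ record residues which differ by $0$ or $2$;
\item $(a,b,\mathsf{err})$, if the residues agree and $a$ and $b$ record different data, or if the residues differ by $2$ and the middle symbol of $b$ is not the value of $F$ on the symbols of $a$.
\end{itemize}
If the two bodies differ, or are equal and incorrect, then the first two heads can move in parallel to a mistake, so the words are traversable. Suppose that the bodies are equal and correct. At $\mathsf{go}$, the positions of the first two heads differ by $0$ or by $n\equiv2\pmod 4$. At $\mathsf{run}$ and $\mathsf{err}$ this difference is even, and it changes by at most one in each step, so it is constant. Hence $\mathsf{err}$ cannot be reached. This proves (M2) and (M3).
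\end{proof}

Number the letters $1,\dots,s$ and the open triples $F_1,\dots,F_{m-1}$; note that $m\ge2$. Put $\delta_a=2(s-a)+1$ for $a\in[s]$, and $d=2s$.

\begin{definition}\label{def:system}
The gate system $\G_S$ has the consecutive levels
\begin{gather*}
c_0<\dots<c_m<\tok_1<\dots<\tok_s<\rdy_1<\md_1<\nw_1<\dots<\rdy_s<\md_s<\nw_s\\
<\sigma<\theta<\omega<\lambda_1<\dots<\lambda_s<\mu_1<\dots<\mu_s<q.
\end{gather*}
The map $\beta$ subtracts $1$ from $c_1,\dots,c_m$ and from all $\md_a$ and $\nw_a$, and fixes the other levels. There are $m+2$ phases. Each of the first $m+1$ phases has a single gate, with the rules $V(\theta)\Rightarrow\theta$ and $V(\omega)\Rightarrow\omega$ and the following further rules.
\begin{itemize}
\item Phase $i<m$, a \emph{filter}: $V(c_i)\Rightarrow c_{i-1}$, and $V(\nw_a)\Rightarrow\md_a$ for $a\in F_i$.
\item Phase $m$, the \emph{booster}: $V(c_m)\Rightarrow c_{m-1}$, and $V(\md_a)\Rightarrow\rdy_a$ for all $a$.
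\item Phase $m+1$, the \emph{mover}: $V(c_0)\Rightarrow c_0$ and $H(d,c_0)\Rightarrow c_m$.
\end{itemize}
The last phase is the \emph{reader}. Its gates are listed below. Each of them also has the rules $H(d,\sigma)\Rightarrow\sigma$ and $H(d,\theta)\Rightarrow\theta$.
\begin{itemize}
\item For every letter $a$, a \emph{link} with letter $a$:
\[H(\delta_a,\rdy_a)\Rightarrow\tok_a,\qquad H(\delta_a,\mu_a)\Rightarrow\lambda_a,\qquad H(d,\tok_a-1)\Rightarrow\fail.\]
If $a$ is a start letter, we add $H(d,\sigma)\Rightarrow\tok_a$ and $\emptyset\Rightarrow\lambda_a$.
\item For every arc $(a,b)$ of the maze, a \emph{post} with letter $b$:
\begin{gather*}
V(\rdy_b)\Rightarrow\rdy_b,\qquad V(\theta)\Rightarrow\theta,\qquad H(\delta_a+1,\tok_a)\Rightarrow\nw_b,\\
V(\omega)\wedge H(\delta_a+1,\lambda_a)\Rightarrow\mu_b,\\
H(\delta_a+1,\tok_a-1)\Rightarrow\fail,\qquad H(\delta_{b'},\tok_{b'})\Rightarrow\fail\quad\text{for } b'>b.
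\end{gather*}
\item The \emph{sink}: $H(\delta_{e_i}+1,\tok_{e_i}-1)\Rightarrow\fail$ for $i\in[3]$, and
\begin{align}
\textstyle\bigwedge_{i\in[3]}H(\delta_{e_i}+1,\tok_{e_i})&\Rightarrow\fail,\tag{F1}\\
V(c_0)\wedge H(d,\theta)&\Rightarrow\fail,\tag{F2}\\
V(c_0)\wedge\textstyle\bigwedge_{i\in[3]}H(\delta_{e_i}+1,\lambda_{e_i})&\Rightarrow\fail.\tag{F3}
\end{align}
\end{itemize}
\end{definition}

Hardness will come from (F3), and the automaton will be run by means of (F1). We use the names of the phases also for their types, and for nodes ending in such types.

To verify (St), split the levels into the blocks $\{c_0,\dots,c_m\}$ and $\{\rdy_a,\md_a,\nw_a\}$, and singletons. The map $\beta$ preserves the blocks, and every rule whose only premise is a $V$-test has the form $V(p)\Rightarrow\beta(p)$. A gate concludes at most one level in each block, except for $c_0,c_m$ at the mover and $\rdy_b,\nw_b$ at a post. In these two cases $\beta(c_m)>c_0$ and $\beta(\nw_b)>\rdy_b$. The other rules with a $V$-premise either conclude the largest level of a post, or belong to the sink, whose levels are $\sigma$ and $\theta$. So (St) holds.

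A \emph{signal} is a fact of level at most $\omega$, and a \emph{control signal} is one of level at most $c_m$. Every signal outside the root is derived from a single earlier signal. It is therefore the end of a \emph{chain} of signals which starts at the root and takes \emph{down}, \emph{up}, and \emph{horizontal} steps. A chain ending in $(r,w,p)$ is \emph{reduced} if no shorter chain ends in a signal $(r,w,p')$ with $p'\le p$. A \emph{turn} is a down step, followed by zero or more horizontal steps, followed by an up step. A chain without turns has no up steps.

\begin{lemma}\label{lem:chains}
Suppose that $|t(w)|\le1$ for all $t$ and $w$. Then every turn of a reduced chain contains a horizontal step, and a reduced chain ending in a control signal has no turn and visits no reader node.
\end{lemma}
\begin{proof}
A down step from level $p$ gives a level at least $\beta(p)$. By (St), an immediate up step returns with a level at least $p$, so both steps can be omitted.

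A chain ending in a control signal consists of control signals, and no reader gate concludes one. A turn would therefore enter a mover node from level $c_0$ and leave it with level $c_m$. Only the booster derives a control signal from $c_m$, but the booster does not conclude $c_0$.
\end{proof}

In the next four statements, circuits have at most $N$ columns and at most $N$ types.

\begin{lemma}\label{lem:automata}
Given a circuit, a vector, a column $w$, and a test whose level is at most $\omega$, one can construct in polynomial time a nondeterministic finite automaton with $O(N)$ states accepting exactly the nodes $r\neq\varepsilon$ such that the test holds at $(r,w)$. The same is true for the nodes carrying a given signal in column $w$.
\end{lemma}
\begin{proof}
An \emph{item} is a column together with a level at most $\omega$ or a test of such a level. Let $R_t$ consist of the pairs $(A,B)$ of items such that, at a node ending in $t$, the item $B$ can be derived from $A$ using only this node and its descendants. The $R_t$ are the least reflexive transitive relations which contain the single inferences within a node and have the following property: if a signal $A$ yields a test $A'$ at a child of type $t'$, if $(A',B')\in R_{t'}$, and if the signal $B'$ yields the test $B$ at the parent, then $(A,B)\in R_t$. So they can be computed in polynomial time.

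The states of the automaton are the items, and the initial states are the signals at the root. On the letter $t$, it can move from a signal $A$ to $B$ if $A$ yields a $V$-test $A'$ with $(A',B)\in R_t$. To see that it captures every chain ending at $r$, cut the chain at its last visit to each proper prefix of $r$.
\end{proof}

We now examine how (F3) can apply.

\begin{lemma}\label{lem:shape}
Suppose that $|t(w)|\le1$ for all $t$ and $w$. Let $r=t_1\dots t_nt$ be a shortest node at which (F3) applies in the run of $x$, say in column $\rho$, and suppose that (F2) does not apply there.
\begin{enumerate}
\item Each $H$-premise of (F3) is derived along a sequence of distinct columns, called a \emph{trail}, which begins at a link with a start letter and uses only levels $\lambda_a$ and $\mu_b$.
\item Let $U$ be the set of posts on the three trails. Then $t_1,\dots,t_n$ are not readers, they see every $w\in U$, and $x(w)\le\omega$ for $w\in U$.
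\item We have $n<(m+1)N$. Either $n\le m$, or all phases $1,\dots,m$ occur among $t_1,\dots,t_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Trace the three premises backwards within $r$. Signals at reader nodes have level at most $\theta$. If we met a column carrying a signal, then $\theta$ would spread from there to $\rho$, and (F2) would apply. This gives (1), and shows that $V(\theta)$ does not hold at $(r,w)$ for $w\in U$.

By Lemma~\ref{lem:chains}, the premise $V(c_0)$ comes from a chain descending through the proper prefixes of $r$, so no $t_j$ is a reader. For $w\in U$, take a chain witnessing $V(\omega)$ at $(r,w)$, and consider its maximal final segment of level $\omega$. This segment stays in column $w$ and avoids reader nodes. If it had a predecessor, then that would have level at most $\theta$, so $\theta$ would follow the segment and $V(\theta)$ would hold at $(r,w)$. Hence the segment starts at the root. As it avoids $r$, it visits all proper prefixes of $r$. This proves (2).

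Let $(w_j,p_j)$ be the column and level with which the control chain leaves $t_1\dots t_j$, for $0\le j\le n$. If two of these pairs were equal, we could delete the types between them. The control chain and the signals on $U$ would survive, contradicting the choice of $r$. So $n<(m+1)N$, and $n\le m$ if the chain has no horizontal step. If it has one, then it passes from $c_m$ to $c_0$, which requires all phases $1,\dots,m$.
\end{proof}

\begin{lemma}\label{lem:bound}
In the situation of Lemma~\ref{lem:shape}, suppose that $U\ne\emptyset$ and that all phases $1,\dots,m$ occur among $t_1,\dots,t_n$. Suppose also that no $\fail$-rule other than (F3) applies in the run of any $x_{w,p}$. Then $|U|\le(k+2)^c$ for some $k\in S$ with $k\le N$.
\end{lemma}
\begin{proof}
Append $\rho$ to each trail. By comparing levels, every step of the $i$-th trail leads
\begin{itemize}
\item from a link $a$ to a link $a'$,
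\item from a link $a$ to a post $(a',b)$ with $a\le a'$,
\item from a post $(a,b)$ to a link $b'$ with $b\le b'$, or
\item from a link $a$ to $\rho$, with $a\le e_i$.
\end{itemize}
Call the step \emph{exact} if $a=a'$, $a=a'$, $b=b'$, or $a=e_i$, respectively.

For a post $w\in U$ with letter $b$, consider the run of $x_{w,\rdy_b}$ at the node $t$. The post $w$ gets the level $\rdy_b$. Hence $\sigma$ spreads over all three trails, and their first links get their $\tok$-levels.

Suppose that some trail has an inexact step, and take the first one. Let $w$ be the last post of the trail before this step, or any element of $U$ if there is none. Following the exact steps, the origin of the inexact step gets its $\rdy$-level or $\tok$-level. If the target is a link, it gets its $\tok$-level too. Now a $\fail$-rule with a single premise applies: at the link with the larger letter in the first case, at the post in the next two cases, and at $\rho$ in the last case. This is a contradiction.

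So all steps are exact, and the posts of the $i$-th trail spell a word of branch $i$ of length at most $N$. Suppose that these words are traversable. In the run above, the first post of each trail gets its $\nw$-level at the node $t$. By Lemma~\ref{lem:shape}(2), each phase $1,\dots,m$ has a type which sees all of $U$. For each successive triple of head positions, extend the node by the filter of its letters, then the booster, then $t$. The three posts under the heads get their $\md$-levels and then their $\rdy$-levels. At the new reader node, the following links get their $\tok$-levels and the following posts get their $\nw$-levels. So each head can stay or advance. At the end (F1) applies, a contradiction. The lemma now follows from (M2).
\end{proof}

\begin{prop}\label{prop:upper}
For circuits over $\G_S$, echoes can be computed in polynomial time, and goodness is in $\mathrm{coNP}$. Given $b$ such that $S$ has no element $k$ with $b<k\le N$, goodness can be decided in time $(N+2)^{O((b+2)^c)}$.
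\end{prop}
\begin{proof}
Echoes are given by Lemma~\ref{lem:automata}. It remains to decide whether $x$ and all $x_{w,p}$ are safe. First check that $|t(w)|\le1$ throughout. Every $\fail$-rule other than (F3) has at most three premises, all of level at most $\omega$. So we can check in polynomial time, by intersecting automata, that none of them applies in any of these runs.

At a given node, the automata determine all signals, and the other facts follow by propagation within the node. By Lemma~\ref{lem:shape}(3), if (F3) applies anywhere, then it applies at a node of length $O(N)$. This gives containment in coNP.

For the deterministic algorithm, test (F3) at all nodes of length at most $m+1$. Then go through all reader types $t$, columns $\rho$, and sets $U$ of at most $(b+2)^c$ columns such that the tests $V(\omega)$ on $U$ suffice to derive the $H$-premises of (F3) at a sink $\rho$ of $t$. By intersecting $|U|+1$ automata, check whether these tests and $V(c_0)$ at $\rho$ hold at a common node ending in $t$. By Lemmas~\ref{lem:shape} and~\ref{lem:bound}, this finds an application of (F3) whenever there is one.
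\end{proof}

\begin{prop}\label{prop:lower}
Given $k\in S$ in unary and a 3-CNF formula $\psi$ with at most $k$ clauses, one can compute in polynomial time a quiet circuit over $\G_S$ and a vector which is safe if and only if $\psi$ is unsatisfiable.
\end{prop}
\begin{proof}
Let $X_1,\dots,X_n$ be the variables of $\psi$, and take three words $z^1,z^2,z^3$ as in (M3). Put $z^i_0=o_i$. For each branch $i$ we introduce links numbered $0,\dots,|z^i|$, where link $j$ has letter $z^i_j$. For $j\ge1$ we introduce a \emph{layer} of posts for the arc $(a,b)=(z^i_{j-1},z^i_j)$, each at distance $\delta_a+1$ from link $j-1$ and at distance $\delta_b$ from link $j$. If $\psi$ has a $j$-th clause, then layer $j$ of the first branch has one post for each of its literals. All other layers have one post. Finally, we introduce \emph{control columns} $\gamma_0,\dots,\gamma_n$ with $\dist(\gamma_{j-1},\gamma_j)=1$, and put $\gamma_n$ at distance $\delta_{e_i}+1$ from the last link of branch $i$. All other distances are $d+1$.

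There is one reader type. It puts the indicated gates on the links and posts, and the sink on $\gamma_n$. For each phase $1,\dots,m$ there is one type, which sees all posts and control columns. For $j\in[n]$ and $\eta\in\{0,1\}$ there is a mover $t_{j,\eta}$. It sees $\gamma_{j-1}$, $\gamma_j$, and all posts except those whose literal is falsified by $X_j=\eta$.

At a reader node, a link with letter $a$ only has levels at least $\tok_a$, a post with letter $b$ only has levels at least $\rdy_b$, and the sink only has levels at least $\sigma$. Moreover, $a'\le a$ and $\delta_{a'}\le\delta_a+1$ together imply $a'=a$. It follows that the $\fail$-rules with a single premise never apply. It also follows that a post gets its $\nw$-level only from the preceding link, and that link $j\ge1$ gets its $\tok$-level only from the $\rdy$-level of a post in layer $j$. At a node without signals, the $\lambda$-levels and $\mu$-levels likewise only pass forwards along the branches.

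\medskip
Let $x$ have value $c_0$ at $\gamma_0$, value $\omega$ at all posts, and value $q$ elsewhere. In its run, all signals at posts have level $\omega$, and there are no signals at reader nodes. So the only $\fail$-rule which can apply is (F3). If it applies, take $r$ as in Lemma~\ref{lem:shape}. Every layer has a post seen by all types in $r$. The control chain moves from $\gamma_0$ to $\gamma_n$, so $r$ contains some $t_{j,\eta_j}$ for each $j$. Hence $(\eta_1,\dots,\eta_n)$ satisfies $\psi$. Conversely, given a satisfying assignment, list the movers $t_{1,\eta_1},\dots,t_{n,\eta_n}$, follow each by the phases $m,\dots,1$, and end with the reader. Then (F3) applies at this node.

\medskip
It remains to prove that the circuit is quiet. Consider the run of $x_{w,p}$. If $w$ is a link, there are no signals outside the root. If $w$ is a control column, all signals stay in control columns and outside reader nodes. In both cases $x_{w,p}$ is safe. So let $w$ be a post. Control signals stay in column $w$, and we only have to exclude (F1).

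Call a signal \emph{live} if it has level at most $\nw_b$ at a post with letter $b$, or level at most $\sigma$ at a reader node. Call it \emph{strong} if it has level less than $\rdy_b$ at a post with letter $b$. By inspection of the rules, the predecessor of a live signal is live, and up and down steps between live signals take place at posts. A strong signal is not at a reader node, and its predecessor is strong and in the same column.

\begin{claim}\label{cl:turn}
A reduced chain ending in a live signal has at most one turn. This turn starts from a strong signal and is the first visit of the chain to a reader node.
\end{claim}

Indeed, a mover sees no other column within distance $d$ of a post. So by Lemma~\ref{lem:chains}, a turn passes through a reader node. It enters by a rule $V(\rdy_{b'})\Rightarrow\rdy_{b'}$, and leaves from a post with some letter $b$ at level $\nw_b$. Only a filter derives a live signal from this. Since a filter never concludes $\rdy_{b'}$, the turn started from a strong signal. The strong signals form an initial segment of the chain, and the claim follows.

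Suppose that (F1) applies at $r$, and let $r_1,\dots,r_l=r$ be the prefixes of $r$ which are reader nodes. For each branch, take a reduced chain ending at $r$ with the $\rdy$-level of a post in its last layer. Within a reader node, such a chain stays where it is, advances to the next layer, or \emph{restarts} in a first layer by means of $\sigma$. By Claim~\ref{cl:turn}, each chain finally descends through $r_1,\dots,r_l$, and visits at most one reader node before that. So it enters $r_1$ in the branch of $w$ or in a first layer.

Call $j\ge2$ \emph{filtered} if there is a filter between $r_{j-1}$ and $r_j$. A chain which advances or restarts at $r_{j-1}$ leaves with a $\nw$-level, so then $j$ is filtered. If $j$ is filtered, then the letters at which the three chains enter $r_j$ all belong to the open triple of one filter, because their signals are live and not strong.

A chain which ends outside the branch of $w$ must advance from a first to a second layer during its final descent. So there is a filtered $j$ such that some chain enters $r_j$ at an opening letter. Take the largest such $j$. No chain restarts afterwards, so at $r_j$ the chains are in three different branches. By (M1), their positions are $(1,1,1)$ or $(2,2,2)$. Their positions at the later filtered indices now show that $z^1,z^2,z^3$ are traversable, a contradiction. Hence all $x_{w,p}$ are safe.

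Finally, let $w$ be any column, and suppose that a reduced chain ends in $(t,w,p')$, where $t$ is a child of the root and $p'<\beta(p)$. A single down step gives a level at least $\beta(p)$, and horizontal steps after it cannot return to $w$ with a smaller level. So the chain has a turn, and this turn has a horizontal step. If $w$ is a control column, this forces $p\le c_m$. Then $p'\le c_m$, contradicting Lemma~\ref{lem:chains}. So $w$ is a post, say with letter $b$, and the first signal of the chain at a reader node has level $\theta$ or $\rdy_b$. In the first case, $p\le\theta\le p'$. In the second case $p\le\nw_b$, so the whole chain is live. By Claim~\ref{cl:turn}, its first signal is strong and its last one is not, so $p<p'$. Both cases contradict $p'<\beta(p)\le p$.
\end{proof}

\section{Relation algebras}\label{sec:ra}
We recall only what we need, and refer to~\cite{Mad06,HH02} for the axioms and for background. A \emph{relation algebra} $\bA$ is a Boolean algebra with a constant $\id$, a converse operation $a\mapsto\breve a$, and a composition $\circ$ satisfying Tarski's axioms. These axioms hold in every Boolean algebra of subsets of $B^2$ which contains the equality relation and is closed under converse and composition of relations. A finite relation algebra is determined by its atoms, their converses, and its \emph{allowed triples}, that is, the triples $(a,b,c)$ of atoms with $c\le a\circ b$. It is \emph{integral} if $\id$ is an atom.

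A \emph{representation} $\fB$ interprets each $a\in A$ as a binary relation $a^\fB$ on a set $B$, so that the operations of $\bA$ become the corresponding operations on relations. Complements are taken in $\top^\fB$, where $\top$ is the largest element. The representation is \emph{square} if $\top^\fB=B^2$. If $\bA$ is finite, then every pair $(x,y)\in\top^\fB$ lies in exactly one atom $\chi(x,y)$, and
\begin{equation}\label{eq:witness}
(a,b,\chi(x,y))\text{ is allowed}\iff\text{there is }z\text{ with }\chi(x,z)=a\text{ and }\chi(z,y)=b.
\end{equation}

An \emph{$\bA$-network} assigns an element of $\bA$ to every pair from a finite set of variables. It is \emph{satisfiable in $\fB$} if the variables can be mapped to $B$ so that every pair lies in the assigned relation. The problem $\NSP(\bA)$ asks whether a given network is \emph{satisfiable}, that is, satisfiable in some representation. A representation is \emph{universal} if all satisfiable networks are satisfiable in it.

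\section{The relation algebra of a gate system}\label{sec:algebra}
Fix an arbitrary gate system $\G$. Give every gate two \emph{patterns} of its own, and number the patterns $1,\dots,R$. Let $\varphi(\pi)$ be the phase of the gate to which the pattern $\pi$ belongs. A set \emph{activates} a gate if it contains both of its patterns. Put $K=2f+1$ and $T=K+2R$.

\begin{definition}
A \emph{label} is a pair $(\ell,X)$, where $\ell$ is a level and $X$ is a set of tests and patterns, such that
\begin{enumerate}
\item[(L1)] $X$ contains all tests $H(\delta,p)$ with $p\ge\ell$ and all tests $V(p)$ with $p\ge\beta(\ell)$;
\item[(L2)] $X$ activates at most one gate; and
\item[(L3)] if $X$ activates a gate and contains the premises of one of its rules, then this rule concludes a level which is at least $\ell$.
\end{enumerate}
We call $\ell$ the level of the label, and say that the label contains the elements of $X$.
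\end{definition}

Our atoms are divided into \emph{tiers} as follows.
\begin{itemize}
\item Tier $0$ consists of $\id$ and the \emph{distances} $\langle1\rangle,\dots,\langle d+1\rangle$.
\item Tier $i\in[T]$ consists of $i^+$ and $i^-$. The atom $i^+$ is called a \emph{mark}. The tier is \emph{low} if $i\le K$, \emph{middle} if $K<i\le K+R$, and \emph{high} otherwise.
\item Tier $\rightarrow$ consists of the labels, and tier $\leftarrow$ of their formal converses.
\item Tier $\infty$ consists of a single atom $\infty$.
\end{itemize}
The atoms outside the tiers $\rightarrow$ and $\leftarrow$ are their own converses.

\begin{definition}
A \emph{colouring} of a set assigns an atom $\chi(x,y)$ to every pair, with $\chi(y,x)$ the converse of $\chi(x,y)$ and with $\id$ exactly on the diagonal, such that the following hold.
\begin{enumerate}
\item[(C1)] If $\chi(x,y)$ has tier $0$, then $\chi(x,z)$ and $\chi(y,z)$ have the same tier.
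\item[(C2)] If $\chi(y,w)$ is a label, and $\chi(y,u)$ and $\chi(u,w)$ have tiers $i,j\in[T]$, then $i+j>K+T$.
\item[(C3)] If $\chi(y,u)$ has the middle tier $K+\pi$, and $\chi(y,v)$ and $\chi(v,u)$ have tiers $i,j\in[T]$, then $i+j\ge K$. If moreover both are marks and $\{i,j\}=\{\varphi(\pi),K-\varphi(\pi)\}$, then $\chi(y,u)$ is a mark.
\item[(C4)] If $\chi(y,w)$ is a label, then it contains the following \emph{demanded} elements:
\begin{itemize}
\item the pattern $\pi$, if $\chi(y,u)=(K+\pi)^+$ and $\chi(u,w)=(T+1-\pi)^+$ for some $u$;
\item the test $V(p)$, if $\chi(y',w)$ has level at most $p$ for some $y'$ at a distance in $[d]$ from $y$;
\item the test $H(\delta,p)$, if $\chi(y,w')$ has level at most $p$ for some $w'$ at a distance in $[\delta]$ from $w$.
\end{itemize}
\end{enumerate}
Let $\bA(\G)$ be the algebra of all sets of atoms, where the allowed triples are the triples $(\chi(x,z),\chi(z,y),\chi(x,y))$ which occur in colourings.
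\end{definition}

We will see in Proposition~\ref{prop:repr} that $\bA(\G)$ is a relation algebra. Since (C1)--(C4) are conditions on three points, they hold in all of its representations.

By (C1), tier $0$ is an equivalence relation, and the tier of a pair only depends on the two \emph{classes}. A \emph{board} is a pair $(Y,W)$ of classes of tier $\rightarrow$. Its \emph{rows} are the points of $Y$, its \emph{columns} are the points of $W$, and its \emph{cells} are the pairs in $Y\times W$. A point $v$ \emph{supplies} the pattern $\pi$ at $w\in W$ if there is a \emph{witness} $u$ such that, for $y\in Y$,
\begin{itemize}
\item $\chi(y,u)$ has tier $K+\pi$, and $\chi(u,w)=(T+1-\pi)^+$; and
\item $\chi(v,u)$ is a mark, and the tiers of $\chi(y,v)$ and $\chi(v,u)$ are $\varphi(\pi)$ and $K-\varphi(\pi)$ in some order.
\end{itemize}
Let $t_v(w)$ be the set of gates activated by the patterns which $v$ supplies at $w$. If $\chi(y,v)$ has tier $j$, then all these gates have phase $\min(j,K-j)$. So every board of a finite colouring has a circuit, whose types are the points $v$ with $t_v(w)\neq\emptyset$ for some $w$. For a row $y$, let $x_y(w)$ be the level of $\chi(y,w)$.

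\begin{definition}
A finite colouring is \emph{sound} if, for every board with circuit $\C$ and every row $y$, the pair $(\C,x_y)$ is good and each label $\chi(y,w)$ contains the echo of $x_y$ at $w$.
\end{definition}

The next two lemmas show that soundness characterizes satisfiability of colourings.

\begin{lemma}\label{lem:necessary}
Let $\C$ be a circuit, $x$ a vector, and $y$ a row of a board in a representation of $\bA(\G)$. Let $h$ map the columns of $\C$ to columns of this board without increasing distances. Suppose that $\chi(y,h(w))$ has level at most $x(w)$ for all $w$, and that for every type $t$ there is a point $v_t$ with $t(w)\subseteq t_{v_t}(h(w))$ for all $w$. Then $(\C,x)$ is good, and $\chi(y,h(w))$ contains the echo of $x$ at $w$.
\end{lemma}
\begin{proof}
Put $y_\varepsilon=y$. By~\eqref{eq:witness}, we can choose for each node $rt$ a point $y_{rt}$ at distance $1$ from $y_r$ such that $\chi(y_{rt},v_t)$ is a mark. By (C3) and (C4), the label $\chi(y_{rt},h(w))$ activates every gate in $t(w)$. By induction on the run, using (C4), (L1), and (L3), the label $\chi(y_r,h(w))$ contains every test which holds at $(r,w)$, and has level at most $p$ for every fact $(r,w,p)$. This gives the statement on echoes. By (L2) and (L3), it also shows that $x$ is safe.

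Given $w$ and $p$, let $X$ consist of the tests required by (L1) for the level $p$. By~\eqref{eq:witness}, there is a point $y'$ at distance $d+1$ from $y$ with $\chi(y',h(w))=(p,X)$. Applying the first paragraph to $y'$ and $x_{w,p}$ shows that $\C$ is quiet.
\end{proof}

\begin{lemma}\label{lem:extension}
Consider a sound colouring of $D$, points $a,b\in D$, and a colouring of $\{a,b,z\}$, where $z\notin D$, such that the two agree on $\{a,b\}$. Then they extend to a sound colouring of $D\cup\{z\}$.
\end{lemma}
\begin{proof}
Call the pairs $za$ and $zb$ \emph{prescribed}. We distinguish two cases.
\begin{enumerate}
\item[(I)] A prescribed pair, say $za$, has tier $0$. Then $z$ joins the class of $a$.
\item[(II)] Otherwise, $z$ forms a new class, whose tier is $\infty$ to all classes except those of $a$ and $b$.
\end{enumerate}
This determines the tiers of all new pairs, and the conditions on tiers in (C1)--(C3) hold. Colour the non-prescribed new pairs of tier $0$ by $\langle d+1\rangle$ and those of tier $\infty$ by $\infty$. Colour those of tier $i\in[T]$ by $i^-$, unless a prescribed low mark and an old low mark force a middle mark by (C3). Then (C3) holds. All low and high marks at $z$ are prescribed. A forced mark can only exist if one prescribed pair is a low mark and the other has tier $0$ or a middle tier.

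\medskip
We first determine the circuits. To be a witness for an old point and an old column, $z$ would need a low mark, a high mark, and a middle tier to the rows. To supply two different patterns, it would need low marks to two witnesses and a low tier to the rows. Either requires two prescribed marks and three classes whose tier to $z$ lies in $[T]$, which is impossible.

If $z$ is a column of a board, then it has at most one high mark, so at most one pattern is supplied or demanded in this column. If $z$ is a row in case (II), then at most one class has a middle tier to $z$, so at most one pattern is supplied or demanded on the whole board. Consequently, new boards have no types, and the circuit of an old board changes at most by a column which no type sees. So all circuits are quiet, and old rows stay safe and keep their echoes.

The restriction on forced marks also shows that a triangle containing $z$ which demands a pattern at an old or prescribed cell must be $\{a,b,z\}$. Such demands are therefore met.

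\medskip
It remains to label the non-prescribed new cells of each board. Suppose first that the demanded patterns activate no gate at any of them. Give each such cell the level $q$, all tests, and the demanded patterns. These labels meet all demands and cause none, and all other demands for tests involving $z$ lie in $\{a,b,z\}$. So (C4) holds. If $z$ is a row and the board has types, then we are in case (I), so $x_z$ has the form $x_{w,p}$. By quietness and (L1), it is safe and its labels contain its echoes.

Otherwise, $z$ is a row in case (I) and has at least two middle marks. So $zb$ is a low mark, no cell is prescribed, and the patterns demanded at $(z,w)$ are exactly those which $b$ supplies at $w$. In particular, $b$ is a type of the board. Let $x=x_a$ if the distance between $z$ and $a$ is at most $d$, and let $x$ be constantly $q$ otherwise. In both cases $x$ is safe. Consider its run at the one-letter node $b$. Let $\ell$ be the least level of a fact at $(b,w)$, or $q$ if there is none. Put $\chi(z,w)=(\ell,X)$, where $X$ consists of the demanded patterns, the tests which hold at $(b,w)$, and the tests $V(p)$ with $p\ge\beta(\ell)$.

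Condition (L1) is clear, and (L2) follows from safety. For (L3), consider a rule of the activated gate with premises in $X$. If they all hold at $(b,w)$, we use safety and the choice of $\ell$. Otherwise one of them is $V(p)$ with $p\ge\beta(\ell)$. Then $\ell<q$, so $\ell$ is concluded by this gate, and we use (St).

The new labels contain all demanded tests. The tests which they demand in row $a$ belong to the echoes of $x_a$. So (C4) holds. Finally, $r\mapsto br$ maps the run of $x_z$ into the run of $x$, apart from facts of level $q$. Hence $x_z$ is safe and its labels contain its echoes.
\end{proof}

\begin{prop}\label{prop:repr}
$\bA(\G)$ is a finite integral relation algebra. It has a square representation $\fB$ into which every sound colouring embeds.
\end{prop}
\begin{proof}
We use the usual step-by-step construction; see~\cite{HH02}. The disjoint union of two sound colourings, with $\infty$ between them, is sound. By Lemma~\ref{lem:extension}, there is thus a chain of sound colourings whose union contains every sound colouring and satisfies~\eqref{eq:witness}. Every atom $a$ occurs in the union, since $(a,\breve a,\id)$ is allowed. Sending a set of atoms to the set of pairs with these colours is therefore an isomorphism onto an algebra of binary relations.
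\end{proof}

We can now compare network satisfaction with goodness, in both directions.

\begin{prop}\label{prop:encode}
Given a circuit $\C$ and a vector $x$, one can compute in polynomial time an $\bA(\G)$-network which is satisfiable if and only if $(\C,x)$ is good.
\end{prop}
\begin{proof}
Take the columns of $\C$ with their distances, and a point $y$. Give the cell $(y,w)$ the level $x(w)$, all tests, and no patterns. For every type $t$, of phase $j$ say, add a point $v_t$ and points $u_{t,\pi}$ for all $\pi$ with $\varphi(\pi)=j$. Put
\[\chi(y,v_t)=j^-,\qquad\chi(v_t,u_{t,\pi})=(K-j)^+,\qquad\chi(y,u_{t,\pi})=(K+\pi)^-.\]
Let $\chi(u_{t,\pi},w)$ have tier $T+1-\pi$, and let it be a mark exactly if $\pi$ belongs to a gate in $t(w)$. Colour all other pairs by $\infty$. This is a colouring with a single board, whose circuit is $\C$. If $(\C,x)$ is good, then it is sound and hence satisfiable. The converse is Lemma~\ref{lem:necessary}.
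\end{proof}

\begin{prop}\label{prop:algorithm}
The representation $\fB$ is universal. Networks with $N$ variables can be solved in polynomial time with subroutines for goodness and echoes on circuits with at most $N$ columns and $N$ types. If goodness is in $\mathrm{coNP}$ and echoes are computable in polynomial time, then $\NSP(\bA(\G))$ is in $\mathrm{coNP}$.
\end{prop}
\begin{proof}
View the network as giving a \emph{list} of atoms for each pair. Intersect diagonal lists with $\{\id\}$, and each list with the converse of the opposite list. All deletions below are mirrored on opposite pairs. Rank the atoms by
\[\id<\langle1\rangle<\dots<\langle d+1\rangle<1^+<1^-<\dots<T^+<T^-<\ast<\infty,\]
where $\ast$ is the common rank of all labels and their converses. The \emph{top} of a pair is the largest rank in its list. Repeatedly perform the first of the following steps which changes anything.
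\begin{enumerate}
\item If a list is empty, reject. If two distinct variables have top $\id$, identify them and intersect their lists.
\item If the tops of a triangle violate (C1), (C2), or (C3), where $\rightarrow$ and $\leftarrow$ are not distinguished, then delete all atoms of the largest of the three tops from the corresponding list.
\item The tops now define classes. Take an ordered pair $(Y,W)$ of classes with top $\ast$, and its circuit $\C$ as defined from the tops. Let $x_y(w)$ be the largest level of a label in the list of $(y,w)$. If one of these lists has no label, or some $(\C,x_y)$ is not good, delete all labels from the lists on $Y\times W$. Otherwise, delete from the list of each $(y,w)$ the labels which do not contain the echo of $x_y$ at $w$, or miss something demanded by (C4) according to the tops and the vectors $x_{y'}$ for $y'\in Y$.
\end{enumerate}
This takes polynomially many steps. We claim that no step loses a solution in any representation. In step (2), the largest top is unique, and the triangle remains impossible if the other two ranks are decreased.

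For step (3), consider a solution which uses a label somewhere on $Y\times W$. Its ranks are at most the tops. So distances do not increase, and by (C1) it uses labels on all of $Y\times W$, with levels at most $x_y(w)$. Let $u$ be a witness, or a point which demands a pattern. Its tiers to $Y$ and $W$ add up to $K+T+1$, so by (C1) and (C2) neither of them decreases. By (C1) and (C3), the same then holds for the two tiers of a supplying point, which add up to $K$. A mark whose tier does not decrease stays a mark. Hence all supplied and demanded patterns persist, and the deletions are justified by (C4), (L1), and Lemma~\ref{lem:necessary}.

If the algorithm stops without rejecting, colour every pair by its top. For two classes with top $\ast$, choose an order in which labels remain, and choose for each cell a label of the largest level in its list. As no step changes anything, this is a sound colouring. So the network is satisfiable in $\fB$. This proves correctness and universality.

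Finally, the algorithm only needs goodness tests to justify deleting all labels when a pair is \emph{not} good. If goodness is in coNP, then a rejecting sequence of steps, together with certificates for these pairs, certifies that the network is unsatisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
Put $\bA_S=\bA(\G_S)$. By Propositions~\ref{prop:repr} and~\ref{prop:algorithm}, it is a finite integral relation algebra with a universal square representation. Statements (1) and (3) follow from Propositions~\ref{prop:upper} and~\ref{prop:algorithm}, after increasing $c$. Statement (2) follows from Propositions~\ref{prop:lower} and~\ref{prop:encode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:antichain}]
Let $M_0,M_1,\dots$ enumerate the Turing machines which take a number and a 3-CNF formula as input. Let $g(a)$ be the least $n>a$ with the following property: for every $e\le a$, there is a formula $\psi$ with $a\le|\psi|\le n$ such that $M_e(a,\psi)$ does not correctly decide satisfiability of $\psi$ within $(|\psi|+2)^{2^a}$ steps. Since $\mathrm P\ne\mathrm{NP}$, the function $g$ is total, and it is computable.

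Fix a machine which computes $a\mapsto2^{g(a)}$ in unary. Put $a_0=0$, and let $a_{j+1}\ge2^{g(a_j)}$ be its running time on $a_j$. Put $I_j=\{k:a_j\le k<a_{j+1}\}$. Given $k$ in unary, we can find the $j$ with $k\in I_j$ in polynomial time and linear space, by simulating these computations one after another for at most $k$ steps each. Let $S_i$ be the union of the $I_j$ for which $j+1$ is an odd multiple of $2^i$. The sets $S_i$ are easy and pairwise disjoint. Put $\bA_i=\bA_{S_i}$.

Suppose that $\NSP(\bA_i)$ has a polynomial-time Turing reduction to $\NSP(\bA_{i'})$, where $i\ne i'$. Let $M_e$ be the following machine. On input $(a,\psi)$ with $|\psi|\in S_i$, it builds the network from Theorem~\ref{thm:sizes}(2) for $k=|\psi|$ and runs the reduction on it. It answers the queries by the algorithm from Theorem~\ref{thm:sizes}(3) with $b=a$, and negates the result.

Take a large $j$ with $I_j\subseteq S_i$, put $a=a_j$, and let $a\le|\psi|\le g(a)$. Then $|\psi|\in S_i$. All queries have size polynomial in $g(a)$, and hence less than $a_{j+1}$. As $I_j$ is disjoint from $S_{i'}$, they are answered correctly. So $M_e(a,\psi)$ is correct, and it runs in time
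\[(|\psi|+2)^{O((a+2)^c)}\le(|\psi|+2)^{2^a}.\]
Since $e\le a$, this contradicts the definition of $g(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\bA=\bA_0$. If $\NSP(\bA_0)$ were in P, it would reduce to $\NSP(\bA_1)$. If it were NP-hard or coNP-hard under Turing reductions, then $\NSP(\bA_1)$, which is in coNP, would reduce to it. Both contradict Theorem~\ref{thm:antichain}.
\end{proof}

\section{Conclusion}
Unless $\mathrm P=\mathrm{NP}$, a dichotomy theorem for network satisfaction needs assumptions beyond integrality and the existence of a universal square representation. Our problems lie in coNP, and it is their complements which are NP-intermediate. In particular, they do not contradict the Bodirsky--Pinsker conjecture~\cite{BPP21}, which concerns problems in NP. The following question remains open.

\begin{question}
Assuming $\mathrm P\neq\mathrm{NP}$, is there a finite relation algebra whose network satisfaction problem is in $\mathrm{NP}$, but neither in $\mathrm P$ nor $\mathrm{NP}$-complete? Can it have a finitely bounded universal representation?
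\end{question}

The labels are the only reason why our algebras are not symmetric. Their orientation distinguishes rows from columns, and this is what keeps the signals of level $\omega$ in their columns in Lemma~\ref{lem:shape}.

\begin{question}
Does Theorem~\ref{thm:main} hold for symmetric relation algebras?
\end{question}

Finally, our algebras are very large. By~\cite{BJKKW}, an algebra as in Theorem~\ref{thm:main} has at least five atoms, and it would be interesting to know how many are needed.

\end{document}
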